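\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\parskip\medskipamount

\begin{document}

\title[Line subbundles of the tangent bundle]{Rational curves and line subbundles of the tangent bundle of conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet conjectured that a regular foliation on a rationally connected manifold has algebraic leaves. We prove this for foliations by curves on an extremal conic bundle $X\to Y$ over a rational surface, with discriminant $\Delta$, unless $4K_Y+\Delta$ is big and $-K_Y$ is not pseudo-effective. In particular it holds if $X$ is rational, and it holds for every $\Delta$ if $Y$ is toric or del Pezzo.

In the opposite direction, we construct regular foliations with non-algebraic leaves on threefolds fibred in rational curves over symmetric quotients of the bidisc. The conjecture would force these base surfaces to be irrational.
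\end{abstract}

\maketitle

\section*{Introduction}

Campana and Peternell [CP96] asked how positivity of $T_X$, or of a subsheaf of $T_X$, is reflected in the rational curves of a projective manifold $X$. One direction is now well understood. An ample locally free subsheaf exists only on $\PP^n$ [AW01], and a foliation which is ample along a curve has algebraic, rationally connected leaves through the general points of that curve [BM16], [KST07]. In the other direction, rational curves give less positivity than was hoped: Sha and Wang [SW26] found uniruled manifolds with $K_X\cdot H^{n-1}>0$ for every ample $H$.

The following conjecture (see [Dr17], [Fi21]) predicts that on a rationally connected manifold no positivity has to be assumed, once the subsheaf is an integrable sub\emph{bundle}.

{\bf Conjecture} (Touzet). {\it A regular foliation on a rationally connected projective manifold has algebraic, rationally connected leaves.}

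It holds for surfaces by Brunella [Br97] and for weak Fano manifolds by Druel [Dr17]. Figueredo [Fi21] proved it for foliations of codimension one on threefolds with $-K_X$ nef. The last two results rest on positivity of $-K_X$.

We consider foliations by curves on conic bundles, where such positivity is not available. Indeed, a general conic bundle over $\PP^2$ with discriminant of large degree has no birational model on which a multiple of $-K$ is effective [Ko17].

{\bf Theorem (1.1).} {\it Let $X\to Y$ be an extremal conic bundle over a rational surface, with discriminant $\Delta$. Assume that $4K_Y+\Delta$ is not big, or that $-K_Y$ is pseudo-effective. Then every line subbundle of $T_X$ is the relative tangent bundle of a smooth $\PP^1$-fibration.}

{\bf Corollary (1.10).} {\it This conclusion holds if $X$ is rational, if $X\to Y$ is a $\PP^1$-bundle, or if $Y$ is toric or del Pezzo.}

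There is no restriction on the Picard number. As in [Br97] and [Dr17], the starting point is Bott's vanishing theorem. We turn it into two quadratic equations for a nef class on $Y$ and show that they have no solution.

Over arbitrary rational surfaces there is a concrete difficulty.

{\bf Theorem (2.1).} {\it Let $Z$ be a smooth compact quotient of the bidisc and $\sigma$ an involution exchanging its two foliations. Assume that some anti-invariant $2$-form on $Z$ has a smooth zero divisor. Then there is a smooth projective threefold $X\to Z/\sigma$, with general fibre $\PP^1$, which carries a regular foliation by curves whose general leaf is not algebraic.}

Thus a single such $Z$ with $Z/\sigma$ rational would disprove the conjecture. We do not know whether one exists; see section 3. Our results are therefore partial: the conjecture is not decided here, even for threefolds.

\section*{0. Notations around foliations and conic bundles}

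We work over $\mathbb C$. Divisor classes are numerical, with rational coefficients.

{\bf (0.1)} A regular foliation by curves on a projective manifold $X$ is the same thing as a line subbundle $\cF\subset T_X$. We write
$$L=\cF^*,\qquad N=T_X/\cF .$$
By Bott's theorem [Bo70], every homogeneous polynomial of degree $\dim X$ in the Chern classes of $N$ vanishes.

{\bf (0.2)} Suppose that $L$ is not nef. Then $\cF$ is ample on some curve, and the leaf through a general point of this curve is a rational curve ([BM16], [KST07]). A regular foliation with one compact rationally connected leaf is given by a submersion [H\"o07, 2.11]. So $\cF$ is the relative tangent bundle of a smooth $\PP^1$-fibration.

{\bf (0.3)} An \emph{extremal conic bundle} $f\colon X\to Y$ is the contraction, onto a surface, of a $K_X$-negative extremal ray of a smooth projective threefold. We recall the following facts from [Mo82], [Be77].

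The surface $Y$ is smooth, the fibres are conics, and the discriminant $\Delta$ is empty or a nodal curve. The fibre over a smooth point of $\Delta$ is a pair of lines, and over a node it is a double line. Over each component of $\Delta$ the two lines are exchanged by monodromy.

Hence a smooth rational component of $\Delta$ meets the other components in at least two points. By adjunction,
\begin{equation}
(K_Y+\Delta)\cdot\Gamma\ge 0\quad\text{for every component }\Gamma\subset\Delta. \tag{$*$}
\end{equation}
In particular $\Delta\cdot(K_Y+\Delta)\ge0$. If $\Delta\neq\emptyset$, then $h^0(\omega_\Delta)>0$, so $|K_Y+\Delta|\ne\emptyset$ when $Y$ is rational.

{\bf (0.4)} We abbreviate
$$K=K_Y,\qquad \delta=\tfrac14\Delta,\qquad P=K+\delta,$$
and omit $f^*$ from the notation. If a class $R$ on $Y$ has $R^2>0$, then $R$ or $-R$ is big. If moreover $Y$ is rational and $R=k\delta-K$ with $k\ge0$, then $R$ is big, because $K$ is not.

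\section*{1. Line subbundles on extremal conic bundles}

{\bf 1.1 Theorem.} {\it Let $f\colon X\to Y$ be an extremal conic bundle over a rational surface. Assume that $P$ is not big, or that $-K$ is pseudo-effective. Then every line subbundle $\cF\subset T_X$ is the relative tangent bundle of a smooth $\PP^1$-fibration.}

The fibration in the conclusion need not be $f$. By (0.2) we may assume that $L$ is nef, and we look for a contradiction. Since $f$ is extremal, we can write
$$L=-aK_X+Q$$
with a class $Q$ on $Y$. Here $2a\ge 0$ is the degree of $L$ on a conic. If $\Delta\ne\emptyset$, then $a$ is the degree on a line, hence an integer. Put
$$M=Q-aP,\qquad x=M^2,\qquad b=a^2-a+1 .$$
We need two lemmas.

{\bf 1.2 Lemma.} {\it Let $a>0$. Then $M$ is nef, $M\delta\ge -a\delta^2$, and
\begin{align}
2x+(2a-3)MP+3M\delta+12(a+1)&=3aKP, \tag{A}\\
(2a-1)x+b\,(2MP-P^2)&=7(a+1)\delta^2. \tag{B}
\end{align}
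Consequently, with $\gamma=(2a-3)\bigl(b+7(a+1)\bigr)/2b$,
\begin{equation}
\frac{4a+1}{2b}\,x+3M\delta+\gamma\delta^2+12(a+1)=(a+3)KP+\Bigl(a-\frac32\Bigr)K^2. \tag{C}
\end{equation}}

{\bf Proof.} Write $c_i=c_i(X)$. For classes $D,D'$ on $Y$ we have
$$c_1DD'=2DD',\qquad c_1^2D=-4PD,\qquad c_2D=(4P-6K)D .$$
It suffices to check the last two formulas for a general very ample curve $D$. They then follow by adjunction, since $f^{-1}(D)$ is a ruled surface over $D$ blown up in $\Delta\cdot D$ points.

We have $c_1c_2=24\chi(\cO_X)=24$. The topological Euler numbers are $e(Y)=12-K^2$ and $e(\Delta_{\rm reg})=-\Delta(\Delta+K)$, so
$$c_3=2e(Y)+e(\Delta_{\rm reg})=24-2P^2-14\delta^2 .$$

Let $\nu=c_1(N)=c_1+L=(a+1)c_1+Q$. Then $c_2(N)=c_2+L\nu$ and $c_3=-Lc_2(N)$. By (0.1),
$$\nu^3=0,\qquad \nu\, c_2(N)=0 .$$
The first equation says $(a+1)^2c_1^3=12(a+1)PQ-6Q^2$. Substituting this, we get
$$c_1\nu^2=4(a+1)PQ-4Q^2,\qquad c_1^2\nu=8PQ-\frac{6Q^2}{a+1}.$$

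Since $L\nu^2=\nu^3-c_1\nu^2=-c_1\nu^2$, the second equation says $\nu c_2=c_1\nu^2$. Explicitly,
$$2Q^2-2aPQ-3KQ+12(a+1)=0 .$$
With $Q=M+aP$ and $K=P-\delta$, this is (A).

Next, $c_3=(c_1-\nu)c_2(N)=c_1c_2(N)=24+c_1\nu^2-c_1^2\nu$. Comparing with the value of $c_3$ above gives
$$(2a-1)Q^2-2(a^2-1)PQ=(a+1)(P^2+7\delta^2).$$
With $Q=M+aP$, this is (B). To obtain (C), eliminate $MP$ from (A) and (B) and use $P^2=2KP-K^2+\delta^2$.

For every curve $\Gamma\subset Y$ we have $0\le L^2\cdot f^*\Gamma=4aM\Gamma$. So $M$ is nef.

Finally, the critical locus of $f$ consists of the nodes of the line pairs and finitely many double lines. It is empty or has the expected dimension one. By the Thom--Porteous formula, the class
$$\Sigma=c_2(T_X-f^*T_Y)=c_2+c_1K+f^*\bigl(K^2-c_2(Y)\bigr)$$
is effective. The formulas above give $0\le L\Sigma=4\delta(M+a\delta)$. \qed

{\bf 1.3 Lemma.} {\it
\begin{itemize}
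\item[(1)] If $P$ is big and $-K$ is pseudo-effective, then $KP\le0$.
\item[(2)] Let $\Delta\ne\emptyset$ and let $P$ be not big. Then
\begin{itemize}
\item[(a)] $KP\le7$ and $P^2\le 49/8$;
\item[(b)] $K^2-5KP-\frac{25}2P^2>-120$;
\item[(c)] if $KP>4$, then $KP-P^2<15/4$.
\end{itemize}
\end{itemize}}

{\bf Proof.} We run the minimal model program for the klt pair $(Y,\delta)$.

Every $P$-negative curve is $K$-negative. This is clear for curves not in $\Delta$, and for components of $\Delta$ it follows from $(*)$ and $4P=3K+(K+\Delta)$. So a birational step $\pi\colon Y\to Y'$ contracts a $(-1)$-curve $E$ with $m=\Delta\cdot E\le3$.

If $E$ meets $\Delta$, then $m\ge1$; for $E\subset\Delta$ this is $(*)$. Otherwise $m=0$. For a component $\Gamma'$ of $\Delta'=\pi_*\Delta$ we have $(K'+\Delta')\Gamma'=(K+\Delta)\pi^*\Gamma'$, and $(K+\Delta)E=m-1$. Hence $(*)$ holds on $Y'$, and we can continue.

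With $c=1-m/4\in[\frac14,1]$, we have
\begin{equation}
K^2=K'^2-1,\qquad KP=K'P'-c,\qquad P^2=P'^2-c^2. \tag{$**$}
\end{equation}
The program ends with a smooth surface $Y_0$ and classes $K_0,\delta_0,P_0$. Either $P_0$ is nef, or $Y_0=\PP^2$ and $-P_0$ is ample, or $Y_0$ is a Hirzebruch surface and $P_0$ is negative on a ruling. Put $t=K_0P_0$, so that $KP\le t$.

(1) Here $P_0$ is nef and $-K_0$ is pseudo-effective, so $t\le0$.

(2) Suppose first that $P_0$ is nef. Then $P_0^2=0$, so $t=-\delta_0P_0\le0$. The inequality $\Delta_0(\Delta_0+K_0)\ge0$ reads $3K_0^2\ge7t$. Thus $K_0^2-5t\ge0$, and (a) and (b) hold on $Y_0$.

In the other two cases we use that $K_0+\Delta_0$ is effective. On $\PP^2$ this gives $\deg\Delta_0\ge3$, so $t\le27/4$ and $P_0^2\le81/16$.

On $\mathbb F_e$, let $S$ be a minimal section and $F$ a fibre. Write $\Delta_0=\varepsilon S+\Delta_1$ with $\varepsilon\in\{0,1\}$ and $S\not\subset\Delta_1$. Since $\Delta_0F\ge2$,
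$$-K_0\Delta_0=\varepsilon(2-e)+2S\Delta_1+(e+2)\Delta_1F\ge4 .$$
So $t\le7$. If $P_0^2>0$, then $-P_0$ and $-K_0$ both lie in the positive cone. Then $t>0$, and $P_0^2\le t^2/8$ by the Hodge index theorem.

In both cases (a) holds on $Y_0$. So does (b), since $8-35-\frac{25}2\cdot\frac{49}8>-120$.

By $(**)$ and $-1+5c+\frac{25}2c^2>0$, the inequalities (a) and (b) pass from $Y_0$ to $Y$.

For (c), note that $t\ge KP>4$, so $s=-K_0\delta_0=K_0^2-t<5$. From $\Delta_0(\Delta_0+K_0)\ge0$ we get $\delta_0^2\ge s/4$. Using $(**)$ and $c^2\le c$, we conclude
$$KP-P^2\le t-P_0^2=s-\delta_0^2\le\tfrac34s<\tfrac{15}4. \qed$$

We now prove (1.1), according to the value of $a$. For $a>0$ we use without comment that $x\ge0$ and $M\delta\ge0$, since $M$ is nef.

{\bf (1.4)} Case $a=0$.

Here $L$ is the pull-back of a nef line bundle $Q$ on $Y$. The map $\cF\to f^*T_Y$ comes from a section $w$ of $T_Y\otimes Q$.

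Suppose that $w$ vanishes at $y$. Near $f^{-1}(y)$ the foliation is generated by a nowhere vanishing vector field. This field preserves the fibre, hence each of its reduced components. But these are copies of $\PP^1$, on which every vector field has a zero.

So $w$ has no zeros. Then $c_2(T_Y\otimes Q)=0$, and $(Q-K)^2=0$ by (0.1). These equations give
$$KQ=Q^2+e(Y)>0,\qquad K^2=Q^2+2e(Y)>0 .$$
The second shows that $-K$ is big, which contradicts the first.

{\bf (1.5)} The following observation will be used twice. {\it Suppose that $a>\frac12$, that $-P$ is big and that $p=P^2>0$. Put $y=-MP\ge0$. Then the inequalities
$$(2a-1)x>2by,\qquad (4a+1)y<(4a^2-a-2)p$$
cannot both hold.}

Indeed, the first gives $x>0$. The Hodge index theorem gives $y^2\ge xp$, so $y>0$ and $y>2bp/(2a-1)$. Since $4b=(2a-1)^2+3$, it follows that $y>(a-\frac12)p$. The second inequality gives $y<(a-\frac12)p$.

{\bf (1.6)} Case $\Delta=\emptyset$, $a>0$.

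Now $P=K$, and (C) shows that $p=K^2>0$. So $-P$ is big. With $y=-MP\ge0$, equation (B) reads
$$(2a-1)x=b(2y+p).$$
Thus $a>\frac12$, and the first inequality of (1.5) holds. By (A) we have $2x<(2a-3)y+3ap$. Eliminating $x$ gives the second inequality, a contradiction.

From now on $\Delta\ne\emptyset$, so $a$ is a positive integer.

{\bf (1.7)} Case $a=1$.

Put $\beta=\frac72K^2+4K\delta+\frac{15}2\delta^2$. Then (A) and (C) become
\begin{align}
2x+M(2\delta-K)&=3KP-24, \tag{A$_1$}\\
\tfrac52x+3M\delta&=\beta-24. \tag{C$_1$}
\end{align}
Under either hypothesis of (1.1) we have $KP\le7$, by (1.3). So (A$_1$) is contradicted as soon as $2\delta-K$ is pseudo-effective.

This is clear if $-K$ is pseudo-effective, so assume that $P$ is not big. By (C$_1$) we have $\beta\ge24$. Hence, by (1.3)(2b),
$$(5\delta-K)^2=5\beta+K^2-5KP-\tfrac{25}2P^2>0 .$$
By (0.4), $5\delta-K$ is big, so $M(5\delta-K)\ge0$. Adding (A$_1$) and (C$_1$) now gives the better bound $\beta\ge48-3KP$. Using (1.3)(2a) and $K^2\le 9$, we obtain
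\begin{align*}
3(2\delta-K)^2&=4\beta+8KP-18P^2-K^2\\
&\ge192-4KP-18P^2-K^2\\
&\ge192-28-\tfrac{441}4-9>0 .
\end{align*}
So $2\delta-K$ is big by (0.4), as required.

{\bf (1.8)} Case $a\ge2$, $KP\le4$.

We have $a-\frac32\le\gamma\le3a$. The lower bound is clear. The upper bound is equivalent to $4a^3-15a^2+8a+24\ge0$, which holds for all integers $a\ge2$.

Put $\epsilon=\max(\delta^2,0)$. Since $M\delta\ge\max(0,-a\delta^2)$, we get
$$3M\delta+\gamma\delta^2\ge\bigl(a-\tfrac32\bigr)\epsilon .$$
So (C) yields $(a-\frac32)(K^2-\epsilon)\ge8a$, whence $K^2-\epsilon>8$. This forces $Y=\PP^2$ and $\deg\Delta\le3$. But then $KP=9-\frac34\deg\Delta>4$, a contradiction.

{\bf (1.9)} Case $a\ge2$, $KP>4$.

By (1.3)(1) and the hypothesis of (1.1), $P$ is not big. Put
$$p=P^2,\qquad y=-MP,\qquad r=KP-P^2,\qquad u=\max(0,-\delta^2).$$
By (1.3)(2) we have $r<15/4$ and $0<p\le49/8$. So $-P$ is big and $y\ge0$. Equations (A) and (B) give
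\begin{align*}
2x+T&=(2a-3)y+3ap,\qquad\text{where } T=3M\delta-3ar+12(a+1),\\
(2a-1)x&\ge b(2y+p)-7(a+1)u .
\end{align*}
Eliminating $x$, we find
\begin{equation}
(4a+1)y+(2a-1)T-14(a+1)u\le(4a^2-a-2)p. \tag{D}
\end{equation}

If $u=0$, then $T>0$ because $r<4$. Both inequalities of (1.5) hold, a contradiction.

Let $u>0$. From $\Delta(\Delta+K)\ge0$ we get $r=-K\delta-\delta^2\le3\delta^2=-3u$. Also $M\delta\ge au$. Since $p<12$, it follows that $T\ge12au+(a+1)p$. Then (D) gives
$$(4a+1)y+(24a^2-26a-14)u\le(2a^2-2a-1)p .$$
For $a\ge2$ we have $24a^2-26a-14\ge10(2a^2-2a-1)>0$. So the second inequality of (1.5) holds, and $u\le p/10$. Hence $7(a+1)u<bp$, and the first inequality of (1.5) holds too. This contradiction completes the proof of (1.1). \qed

{\bf 1.10 Corollary.} {\it Let $X\to Y$ be an extremal conic bundle over a rational surface. Touzet's conjecture holds for foliations by curves on $X$ in each of the following cases:
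\begin{itemize}
\item[(1)] $X$ is rational;
\item[(2)] $X\to Y$ is a $\PP^1$-bundle;
\item[(3)] $Y$ is toric or del Pezzo, or has Picard number at most $10$.
\end{itemize}}

{\bf Proof.} (1) If $4K+\Delta$ is big, then $X$ is birationally rigid as a conic bundle by Sarkisov's theorem ([Sa82], see also [Co00]). In particular it is not rational.

(2) Here $P=K$, which is not big.

(3) In these cases $-K$ is effective. \qed

\section*{2. Foliations over quotients of the bidisc}

Let $\mathbb H$ be the upper half plane. Let $Z$ be the quotient of $\mathbb H\times\mathbb H$ by a torsion-free cocompact lattice in ${\rm PSL}_2(\mathbb R)^2$, which may be reducible. Then $Z$ is projective and $\Omega^1_Z=A_1\oplus A_2$. The summands are spanned by $dx$ and $dy$, where $x$ and $y$ now denote local coordinates on the two factors.

Let $\sigma$ be an involution of $Z$ exchanging $A_1$ and $A_2$. At a fixed point we may take $y=x\circ\sigma$, so that $\sigma(x,y)=(y,x)$. Hence the fixed locus $B$ is empty or a smooth curve, and $Y=Z/\sigma$ is smooth.

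{\bf 2.1 Theorem.} {\it Assume that there is a non-zero $s\in H^0(Z,K_Z)$ with smooth zero divisor and $\sigma^*s=-s$. Then there are a smooth projective threefold $X$, a morphism $X\to Y$ with general fibre $\PP^1$, and a regular foliation by curves on $X$ whose general leaf is not algebraic.}

We use the characteristic foliation of a hypersurface in a symplectic manifold. For compact symplectic manifolds this source of regular foliations was studied by Hwang and Viehweg [HV10]. Here the ambient space is $T^*Z$, and the point is that the foliation stays regular at infinity.

{\bf Proof.} (a) Let
$$W^\circ=\{(\alpha_1,\alpha_2)\in A_1\oplus A_2 \mid \alpha_1\wedge\alpha_2=s\}\subset T^*Z .$$
Complete each $A_i$ to a $\PP^1$-bundle, and let $W$ be the closure of $W^\circ$ in the fibre product of the two bundles.

Write $\alpha_1=\xi\,dx$, $\alpha_2=\eta\,dy$ and $s=h\,dx\wedge dy$. Then $W^\circ$ is given by $\xi\eta=h(x,y)$, and it is smooth because $\{h=0\}$ is. The complement $W\setminus W^\circ$ consists of two disjoint sections $D_1=\{\xi=\infty\}$ and $D_2=\{\eta=\infty\}$. Near $D_1$ we have $\eta=zh$ with $z=1/\xi$, so $(x,y,z)$ are coordinates on $W$. Thus $W$ is smooth, and the general fibre of $W\to Z$ is $\PP^1$.

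(b) The kernel of the symplectic form $d\xi\wedge dx+d\eta\wedge dy$, restricted to $W^\circ$, is a line subbundle of $T_{W^\circ}$. It is generated by the Hamiltonian field
$$v=\eta\,\partial_x+\xi\,\partial_y+h_x\,\partial_\xi+h_y\,\partial_\eta .$$
Near $D_1$ we have
$$zv=\partial_y+z^2h\,\partial_x-z^3h_x\,\partial_z ,$$
which is holomorphic and has no zeros. The situation near $D_2$ is symmetric. So we obtain a regular foliation $\mathcal G$ on $W$. The divisor $D_1$ is a union of leaves, and $x$ is locally constant along these leaves.

(c) The cotangent lift of $\sigma$ is $(\alpha_1,\alpha_2)\mapsto(\sigma^*\alpha_2,\sigma^*\alpha_1)$. It is symplectic, and it preserves $W^\circ$ because $\sigma^*s=-s$. So it defines an involution $\tau$ of $W$ which preserves $\mathcal G$ and exchanges $D_1$ and $D_2$.

Over a point of $B$, in the coordinates chosen above, $h$ is symmetric and
$$\tau(x,y,\xi,\eta)=(y,x,\eta,\xi).$$
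Hence $\tau_*v=v$, and the fixed locus of $\tau$ is the curve
$$C=\{x=y,\ \xi=\eta,\ \xi^2=h(x,x)\}\subset W^\circ .$$
Linearize $\tau$ at a point of $C$. Its $(-1)$-eigenspace is a surface transverse to $v$. Moving this surface by the flow of $v$ gives coordinates $(t,z_1,z_2)$ in which
$$v=\partial_t,\qquad \tau(t,z_1,z_2)=(t,-z_1,-z_2).$$

Let $X$ be the quotient by $\tau$ of the blow-up of $W$ along $C$. Over this chart, $X$ is the product of the $t$-disc with the minimal resolution of a germ of $\mathbb C^2/\pm1$. So $X$ is smooth and projective, and $\mathcal G$ induces a regular foliation on it. The general fibre of $X\to Y$ is $\PP^1$.

(d) Suppose that the general leaf on $X$ is algebraic. Then so is the general leaf of $\mathcal G$, and these leaves form an irreducible compact family of cycles covering $W$. Every member is connected and tangent to $\mathcal G$. Since $\mathcal G$ is regular, its support is a single leaf.

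Let $\theta$ be the pull-back to $W$ of the Poincar\'e form of the first factor. It is closed and semipositive. A member through a point of $D_1$ has $\theta$-degree zero by (b). A general member has positive $\theta$-degree, because $v(x)=\eta$ does not vanish identically. This is a contradiction. \qed

{\bf 2.2 Corollary.} {\it Assume Touzet's conjecture for foliations by curves on threefolds. If $|K_Z|$ contains a smooth curve, then $Z/\sigma$ is not rational.}

{\bf Proof.} If $Y$ is rational, every $2$-form on $Z$ is anti-invariant, so (2.1) applies. The threefold $X$ is rationally connected by [GHS03], and it contradicts the conjecture. \qed

{\bf 2.3 Remark.} The foliation $\mathcal G$ provides a check on (1.2). The conic bundle $W\to Z$ is not extremal. However, (b) gives $L=K_Z+D_1+D_2=-K_W+2K_Z$, and a relation of this form is all that the computation needs. Thus
$$a=1,\qquad \delta=\tfrac14K_Z,\qquad P=\tfrac54K_Z,\qquad M=\tfrac34K_Z .$$
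These classes satisfy (B). They also satisfy (A) with $12$ replaced by $12\chi(\cO_Z)$, since $K_Z^2=8\chi(\cO_Z)$.

\section*{3. The remaining cases}

A surface which violates the conclusion of (2.2) cannot be small.

{\bf 3.1 Proposition.} {\it Let $Z$, $\sigma$, $B$ be as in section 2, and put $\chi=\chi(\cO_Z)$. If $Z/\sigma$ is rational, then $\deg K_B=2\chi-4$ and $\chi\ge11$.}

{\bf Proof.} Put $2n=\deg K_B$. Since $A_i|_B\simeq K_B$, we have $K_ZB=4n$, and $B^2=-2n$ by adjunction. The pull-back of $K_Y$ is $K_Z-B$. The double cover formulas give
$$\chi(\cO_Y)=\tfrac12(\chi-n),\qquad K_Y^2=4\chi-5n .$$
If $Y$ is rational, then $n=\chi-2$ and $K_Y^2=10-\chi$. Moreover $K_Z$ is ample and $(K_Z-B)K_Z=4\chi+8>0$. So $K_Y^2\ge0$ would make $K_Y$ pseudo-effective, which is impossible. \qed

For reducible lattices, surfaces of the form $Z/\sigma$ are studied in [CF18] under the name of semi-isogenous mixed surfaces.

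{\bf 3.2 Problems.}
\begin{itemize}
\item[(1)] Can $Z/\sigma$ be rational?
\item[(2)] Does (1.1) remain true when $4K_Y+\Delta$ is big and $-K_Y$ is not pseudo-effective? The arguments of (1.4) and (1.8) do not use the hypothesis of (1.1). So in a counterexample either $L$ has degree $2$ on the conics, or $K_Y\cdot(4K_Y+\Delta)>16$.
\end{itemize}

\end{document}
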